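# A SHORT PROOF OF CONSISTENCY OF THE GENERALIZED BOOTSTRAP FOR ESTIMATING EQUATIONS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the asymptotic representation and distributional consistency of the generalized bootstrap of Chatterjee and Bose, in fixed or increasing dimension. One contraction argument linearizes both the estimator and its resampled version, and the ordinary martingale central limit theorem gives both limit laws. No limit theorem for exchangeable variables is needed. The published statements are false without further conditions. We supply these, show that none can be omitted, and prove that in dimension one the single added condition is necessary when the variance of the weights stays away from zero.

**1. Introduction.** An estimator defined by a sum of estimating functions can be resampled by attaching a random weight to each term. Let $\phi_i(\beta)=\phi_{ni}(Z_{ni},\beta)$, $1\le i\le n$, take values in $\mathbb R^p$, where $\beta\in\mathbb R^p$ and $p$ may grow with $n$. At the true value $\beta_0$ these functions are martingale differences. The estimator $\hat\beta_n$ solves

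$$\sum\phi_i(\beta)=0,\tag{1.1}$$

and its *generalized bootstrap* version $\hat\beta_B$ solves

$$\sum w_i\phi_i(\beta)=0,\tag{1.2}$$

with weights $w_i$ independent of the data. The main theorem of Chatterjee and Bose (2005), henceforth CB, linearizes $\hat\beta_B-\hat\beta_n$ and asserts that its conditional law, suitably scaled, estimates the law of $\hat\beta_n-\beta_0$ consistently. It is their Theorem 3.5, with Theorem 3.2 as the version for $p=1$. Our aim is a simpler and complete proof, which includes the results on $\hat\beta_n$ that the theorem relies on. Their variance expansion, Theorem 3.3, is a separate result under other hypotheses and is not treated here.

CB locate the two roots by separate topological arguments, followed by a diagonal selection. They use a martingale central limit theorem for $\hat\beta_n$. For $\hat\beta_B$ they fix the data and appeal, with details omitted, to Lemma 4.6 of Præstgaard and Wellner (1993). That lemma, like the work of Mason and Newton (1992), rests on the permutation central limit theorem of Hájek (1961). Bhattacharya and Bose (2012) take the same route for time series, and Pauly (2011) gives conditional limit theorems for resampled martingale difference arrays.

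We fix the weights instead of the data. A weighted sum of martingale differences is then again a martingale, and so is any linear combination of two bootstrap replicates. The limit theorem already needed for $\hat\beta_n$ shows that two replicates are asymptotically independent normal variables, and this forces the conditional law to converge. Hájek's theorem and the verification of its hypotheses are replaced by a moment calculation, and exchangeability plays no role. Both roots come from one derivative bound on one random ball, which also settles their selection and measurability.

These devices have precedents. The two-replicate criterion is due to Hoeffding (1952); see Bücher and Kojadinovic (2019) for its bootstrap form. Csörgő, Martsynyuk and Nasari (2012) condition on the weights for means of i.i.d. data and note that exchangeability is then unnecessary. Lehmann and Romano [(2005), Section 15.2] combine the two ideas for permutation tests with independent observations. Contraction arguments for estimating equations appear in Yuan and Jennrich (1998) and Kuchibhotla (2018). Our contribution is to reduce the whole theorem of CB to these devices, and to correct its hypotheses.

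Section 2 states the conditions, compares them with those of CB and gives counterexamples to the printed statements. The entire proof is in Sections 3.1 and 3.2. Section 3.3, which the proof does not use, shows that the correction is exact for $p=1$ when the variance of the weights stays away from zero.

**2. Conditions and examples.** We usually suppress $n$. Sums run over $1\le i\le n$. The Euclidean and operator norms are written $\|\cdot\|$, and the Frobenius norm $\|\cdot\|_F$. A label such as CB(3.19) refers to a display in CB.

The symbols $\mathbf P_B$ and $\mathbf E_B$ denote conditioning on the data, while $o_P$ and $O_P$ refer to the joint law of data and weights, with vectors measured in norm. Thus $R=o_P(1)$ if and only if $\mathbf P_B(\|R\|>\epsilon)\to0$ in probability for every $\epsilon>0$. If $R\ge0$ and $\mathbf E_BR$ is $o_P(1)$ or $O_P(1)$, then so is $R$, by Markov's inequality.

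Each $\phi_i(\beta)$ is differentiable on a ball $\|\beta-\beta_0\|<\delta_0$, with Jacobian $D_i(\beta)$. We omit the argument when it is $\beta_0$, and put

$$A=\sum ED_i,\qquad \hat A=\sum D_i(\hat\beta_n),\qquad a^2=\lambda_{\max}\Big(\sum E\phi_i\phi_i^T\Big),\qquad r=ap^{1/2}.$$

2.1. *Conditions on the weights.* The weights are nonnegative and exchangeable, with variance $\sigma^2$. Let $W_i=(w_i-1)/\sigma$, $\eta=\max(\sigma^2,1)$, $c_{11}=EW_1W_2$, $c_{22}=EW_1^2W_2^2$ and $c_4=EW_1^4$. The conditions are those of CB.

BW:
$$Ew_i=1,\qquad 0<\sigma^2=o(\min(a^2/p,\,n)),\qquad c_{11}=O(n^{-1}).\tag{2.1}$$

CLTW:
$$c_{22}\to1,\qquad c_4=O(1).\tag{2.2}$$

CB write $c_4<\infty$, which must be understood uniformly in $n$. Otherwise one could take i.i.d. weights equal to $0$ and $2$ with probability $n^{-2}$ each and to $1$ otherwise, and (1.2) would coincide with (1.1) with probability tending to one.

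2.2. *Conditions on the model.* The basic conditions are

$$\begin{gathered}\phi_1,\dots,\phi_n\text{ are square-integrable martingale differences with mean zero},\\ \|A^{-1}\|=O(a^{-2}),\qquad p/a^2\to0.\end{gathered}\tag{2.3}$$

Put $\xi_i=\phi_i/r$, use the coordinate $t$ given by $\beta(t)=\beta_0+rA^{-1}t$, and define $e_i$ by

$$r^{-1}\phi_i(\beta(t))=\xi_i+t/n+e_i(t).\tag{2.4}$$

Then $e_i(0)=0$ and $B_i:=e_i'(0)=(D_i-A/n)A^{-1}$. The $e_i$ are defined on a ball of radius $\delta_0/(r\|A^{-1}\|)$. By (2.1) and (2.3), this radius divided by $\eta^{1/2}$ tends to infinity.

For a nonrandom matrix $Q$ with $p$ columns, we use the following smoothness condition.

SM($Q$): There are data-dependent $\ell_i\ge0$ with $\|Q(e_i'(t)-B_i)\|\le\ell_i\|t\|$ on that ball, and

$$\Big\|Q\sum B_i\Big\|=o_P(1),\tag{2.5}$$

$$\eta^{1/2}\sum\ell_i=o_P(1),\tag{2.6}$$

$$\eta\sum\|QB_i\|_F^2=o_P(1).\tag{2.7}$$

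For the distributional result, fix unit vectors $c=c_n$ and let

$$s^2=\sum E(c^TA^{-1}\phi_i)^2>0,\qquad \hat s^2=\sum\big(c^T\hat A^{-1}\phi_i(\hat\beta_n)\big)^2,$$

$$q=rs^{-1}c^TA^{-1},\qquad X_i=-q\xi_i.$$

Thus $qt=s^{-1}c^T(\beta(t)-\beta_0)$ and $E\sum X_i^2=1$. The last condition is

$$\sum X_i^2\to1\quad\text{and}\quad\max_i|X_i|\to0\qquad\text{in probability}.\tag{2.8}$$

Let $F_n$ be the distribution function of $T_n=s^{-1}c^T(\hat\beta_n-\beta_0)$. Let $F_{Bn}$ be the conditional distribution function of $T_B=(\sigma\hat s)^{-1}c^T(\hat\beta_B-\hat\beta_n)$, with $T_B=0$ where this expression is undefined.

*Comparison with the conditions of CB.* We read CB(3.20) as a two-sided bound on the Hessians and CB(3.22) as a bound on the symmetric part of $a^{-2}A$, which is how their proofs use them. We also correct some misprints. The factor $p^{-2}$ in their $s_n^2$ and $\hat s_n^2$ is dropped, since it would give $E\sum X_i^2=p^2$. Transposes follow the convention that rows of a Jacobian are gradients. The representations CB(3.12) and CB(3.26) are normalized as in the final display of their proof of Theorem 3.5.

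The hypotheses of either theorem of CB then imply (2.3) and (2.8). They also imply (2.6) for $Q=I$. Indeed, let $m_{ij}$ be their bound on the norm of the Hessian of the $j$th coordinate of $\phi_i$, and put $L_i=(\sum_{j=1}^p m_{ij}^2)^{1/2}$. The mean value inequality allows $\ell_i=r\|A^{-1}\|^2L_i$. Either CB(3.5), or CB(3.21) with the Cauchy–Schwarz inequality, gives $E(\sum L_i)^2=o(a^6/(p\eta))$, and hence $\eta E(\sum\ell_i)^2\to0$.

Three requirements go beyond the printed ones.

(a) Condition (2.7) for $Q=I$ follows from $\sum E\|D_i-A/n\|_F^2=o(a^4/\eta)$. This is CB(3.19) with the centering $ED_i$ replaced by its average $A/n$. The two are identical when $ED_i$ does not depend on $i$. Theorem 3.2 of CB has no condition of this kind.

(b) Condition (2.5) for $Q=I$ follows from $E\|\sum(D_i-ED_i)\|_F^2=o(a^4)$. For $p=1$ this is implied by CB(3.4). For general $p$ it follows from CB(3.19) when the $D_i$ are uncorrelated, and CB use it tacitly.

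(c) For consistency, though not for the representation, we need SM($q$). Since $\|q\|^2$ is at most $p$ times the condition number of $\sum E\phi_i\phi_i^T$, this follows from SM($I$) when both are bounded. In particular it is automatic for $p=1$.

So for i.i.d. estimating functions nothing is added for the representation, in any dimension. Nothing is added for their consistency in fixed dimension with a well-conditioned covariance matrix either.

2.3. *Examples.* The first three examples show that none of (a), (b) and (c) can be omitted. In each, $\beta_0=0$, the $\varepsilon_i$ are independent $N(0,I_p)$ vectors, $a^2=n$, and all hypotheses of Theorem 3.5 of CB hold.

EXAMPLE 2.1. *An influential observation*: Let $p=1$ and $\phi_i(\beta)=\varepsilon_i+h_i\beta$, where $h_1=1-n/2$ and $h_i=1$ for $i>1$. Then $A=n/2$, and the hypotheses of Theorem 3.2 of CB hold as well. With Multinomial$(n;1/n,\dots,1/n)$ weights, the coefficient of $\beta$ in (1.2) is $n(1-w_1/2)$. Hence (1.2) has no solution with probability tending to $1/(2e)$.

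EXAMPLE 2.2. *Dependent Jacobians*: With the same weights, let $p=1$ and $\phi_i(\beta)=\varepsilon_i+\zeta\beta$, where $\zeta$ is a single Bernoulli$(1/2)$ variable independent of the $\varepsilon_i$. The left side of CB(3.19) is $n/4=o(n^2)$. Neither equation has a solution when $\zeta=0$.

EXAMPLE 2.3. *Bias in one direction*: Let $p=\lfloor n^{3/4}\rfloor$, let $c$ be the first coordinate vector, and put

$$\phi_i(\beta)=\varepsilon_i+\beta-(\beta_{(2)}^2+\dots+\beta_{(p)}^2)\,c.$$

Take i.i.d. Uniform$(1/2,3/2)$ weights, so that $\sigma^2=1/12$. Here $D_i=I$ and $s=n^{-1/2}$, and CB(3.21) holds because $n=o(n^{5/4})$.

Both roots are unique. With $z=\sum w_i\varepsilon_i/\sum w_i$ we have $c^T\hat\beta_B=-z_{(1)}+\sum_{j\ge2}z_{(j)}^2$. Given the weights, the coordinates of $z$ are independent centered normal variables with variance $(1+\sigma^2+o_P(1))/n$. This, and the same calculation with unit weights, gives

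$$s^{-1}c^T\hat\beta_B=(1+\sigma^2+o_P(1))n^{1/4},\qquad T_n=(1+o_P(1))n^{1/4}.$$

The vector $nc^T\hat A^{-1}=(1,-2\bar\varepsilon_{(2)},\dots,-2\bar\varepsilon_{(p)})$ has length $1+o_P(1)$ and is independent of the residuals $\phi_i(\hat\beta_n)=\varepsilon_i-\bar\varepsilon$. So $\hat s/s\to1$ in probability and $T_B=(\sigma+o_P(1))n^{1/4}$. Therefore $\sup_x|F_{Bn}(x)-F_n(x)|\to1$ in probability.

EXAMPLE 2.4. *Least squares*: Condition SM($q$) need not restrict the growth of $p$ any further. Let $\phi_i(\beta)=x_i(x_i^T\beta-y_i)$ with i.i.d. observations, and with errors of mean zero and variance one independent of the $x_i$. Suppose $Ex_ix_i^T=I$ and $\sup_{\|u\|=1}E(u^Tx_i)^4=O(1)$. Then $\ell_i=0$, $B_i=(x_ix_i^T-I)/n$ and $q=p^{1/2}c^T$. For both $Q=I$ and $Q=q$,

$$E\Big\|Q\sum B_i\Big\|_F^2=\sum E\|QB_i\|_F^2=O(p^2/n).$$

So both conditions hold if $\eta p^2=o(n)$. For $p\ge2$, CB(3.19) already requires this, since $E\|x_ix_i^T-I\|_F^2\ge p^2-p$.

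**3. Main results.** Section 3.1 gives the linearizations, and Section 3.2 derives consistency from them. All dimensions are treated together.

3.1. *Asymptotic representations.*

THEOREM 3.1. *Assume BW,* (2.3) *and* SM($I$). *There are measurable $\hat\beta_n$, depending only on the data, and $\hat\beta_B$, which solve* (1.1) *and* (1.2) *with probability tending to one, such that $\|\hat\beta_n-\beta_0\|=O_P(p^{1/2}/a)$ and*

$$r^{-1}A(\hat\beta_n-\beta_0)=-r^{-1}\sum\phi_i+o_P(1),\tag{3.1}$$

$$(\sigma r)^{-1}\hat A(\hat\beta_B-\hat\beta_n)=-r^{-1}\sum W_i\phi_i(\hat\beta_n)+o_P(1).\tag{3.2}$$

*If* SM($q$) *also holds, then*

$$T_n=\sum X_i+o_P(1),\qquad \frac{c^T(\hat\beta_B-\hat\beta_n)}{\sigma s}=\sum W_iX_i+o_P(1),\qquad\frac{\hat s^2}{s^2}=\sum X_i^2+o_P(1).\tag{3.3}$$

PROOF. Let $Q$ stand for $I$, and also for $q$ when SM($q$) is assumed. Let $v$ stand for either of the weight vectors $1=(1,\dots,1)$ and $w$. Put $S_v=\sum v_i\xi_i$, $N_v=\sum v_ie_i$ and $\bar v=n^{-1}\sum v_i$. By (2.4), the two equations to be solved are

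$$S_v+\bar vt+N_v(t)=0.\tag{3.4}$$

We use two second-moment bounds. Orthogonality of martingale differences gives

$$E\|QS_1\|^2=E\sum\|Q\xi_i\|^2\le1.\tag{3.5}$$

For data-dependent vectors or matrices $y_i$, expanding the square gives

$$\mathbf E_B\Big\|\sum W_iy_i\Big\|_F^2\le(1+n|c_{11}|)\sum\|y_i\|_F^2=O(1)\sum\|y_i\|_F^2.\tag{3.6}$$

Since $w_i=1+\sigma W_i$, it follows that $S_w=O_P(\eta^{1/2})$ and $\bar w=1+O_P(\sigma n^{-1/2})=1+o_P(1)$.

*The roots.* Let $K$ be the closed ball about $0$ of radius $\rho=2\|S_1\|+2\|S_w\|=O_P(\eta^{1/2})$. With probability tending to one it lies in the domain of the $e_i$. Then, for both choices of $v$,

$$\sup_{t\in K}\|QN_v'(t)\|\le\theta_Q:=\Big\|Q\sum B_i\Big\|+\sigma\Big\|\sum W_iQB_i\Big\|+\rho\sum(1+w_i)\ell_i=o_P(1).\tag{3.7}$$

The first term is small by (2.5), the second by (2.7) and (3.6), and the third by (2.6) and $Ew_i=1$.

We may therefore work on the event $\theta_I+|\bar w-1|\le1/2$. There the map

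$$t\mapsto-S_v+(1-\bar v)t-N_v(t)$$

has Lipschitz constant at most $1/2$ on $K$ and moves $0$ by at most $\rho/2$. It is thus a contraction of $K$ into itself, and its iterates from $0$ converge to a root $t_v\in K$ of (3.4). Define $t_v$ as this limit whenever the iterates are defined and converge in the domain, and as $0$ otherwise. Then $\hat\beta_n=\beta(t_1)$ and $\hat\beta_B=\beta(t_w)$ are measurable, and $\hat\beta_n$ depends only on the data.

*The estimator.* From $t_1=-S_1-N_1(t_1)$ and (3.7) we get $\|t_1\|\le2\|S_1\|=O_P(1)$ and

$$\|Q(t_1+S_1)\|\le\theta_Q\|t_1\|=o_P(1).$$

This proves the rate, (3.1) and the first part of (3.3). It also shows that $Qt_1=O_P(1)$.

Put $\hat\xi_i=r^{-1}\phi_i(\hat\beta_n)$. By (2.4) and the bound $\|Qe_i(t)\|\le\|QB_i\|\|t\|+\ell_i\|t\|^2$,

$$\Big(\sum\|Q(\hat\xi_i-\xi_i)\|^2\Big)^{1/2}\le\frac{\|Qt_1\|}{n^{1/2}}+\|t_1\|\Big(\sum\|QB_i\|_F^2\Big)^{1/2}+\|t_1\|^2\sum\ell_i=o_P(1).\tag{3.8}$$

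By (3.5), (3.6) and (3.8), the vector $U=\sum W_i\hat\xi_i$ satisfies $QU=\sum W_iQ\xi_i+o_P(1)=O_P(1)$.

*The bootstrap estimator.* For $v=w$, the left side of (3.4) is $0$ at $t_w$. At $t_1$ it is $\sum w_i\hat\xi_i=\sigma U$, because $\sum\hat\xi_i=0$. Subtracting, and writing $d=(t_w-t_1)/\sigma$, we obtain

$$\bar wd+U=-\sigma^{-1}[N_w(t_w)-N_w(t_1)].\tag{3.9}$$

Hence $\|Q(\bar wd+U)\|\le\theta_Q\|d\|$. With $Q=I$ this gives $\|d\|\le2\|U\|=O_P(1)$. For either $Q$ it then gives $Qd=-QU+o_P(1)$. The case $Q=q$ is the second part of (3.3).

The matrix $J=\hat AA^{-1}=I+N_1'(t_1)$ satisfies $\|Q(J-I)\|\le\theta_Q$ by (3.7). So $Jd=-U+o_P(1)$, which is (3.2).

*The standard error.* We have $\hat s^2/s^2=\sum(qJ^{-1}\hat\xi_i)^2$, $\|J^{-1}\|\le2$ and

$$|qJ^{-1}\hat\xi_i+X_i|=|q(I-J)J^{-1}\hat\xi_i+q(\hat\xi_i-\xi_i)|\le2\theta_q\|\hat\xi_i\|+|q(\hat\xi_i-\xi_i)|.$$

By (3.5), (3.7) and (3.8), the squares of these bounds sum to $o_P(1)$. Since $\sum X_i^2=O_P(1)$, the last part of (3.3) follows. □

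REMARK 1. Any nonnegative $O_P(\eta^{1/2})$ variable may be added to $\rho$. A contraction has only one fixed point, so every other root with $t=O_P(\eta^{1/2})$ coincides with ours with probability tending to one. In particular, our results apply to every sequence of solutions satisfying (3.1).

3.2. *Distributional consistency.* The only central limit theorem we use is Theorem 2.3 of McLeish (1974): *if $\{Y_{ni}\}$ is a martingale difference array with $E\max_iY_{ni}^2=O(1)$, and if $\max_i|Y_{ni}|\to0$ and $\sum_i Y_{ni}^2\to1$ in probability, then $\sum_i Y_{ni}\Rightarrow N(0,1)$.*

LEMMA 3.1. *Assume* (2.3) *and* (2.8). *Let $(V_1,\dots,V_n)$ be independent of the data, with*

$$EV_i^2=1,\qquad\max_iEV_i^4=O(1),\qquad\max_{i\ne j}EV_i^2V_j^2\le1+o(1).$$

*Then $\sum V_iX_i\Rightarrow N(0,1)$.*

PROOF. The $Y_i=V_iX_i$ are martingale differences for the $\sigma$-fields generated by $V_1,\dots,V_n,X_1,\dots,X_i$, and $E\max_iY_i^2\le\sum EX_i^2=1$. By (2.8), $\sum X_i^4\le\max_iX_i^2\sum X_i^2=o_P(1)$. Therefore

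$$\mathbf E_B\max_iY_i^4\le O(1)\sum X_i^4=o_P(1),$$

$$\mathbf E_B\Big[\sum(V_i^2-1)X_i^2\Big]^2\le O(1)\sum X_i^4+o(1)\Big(\sum X_i^2\Big)^2=o_P(1).$$

So $\max_i|Y_i|\to0$ and $\sum Y_i^2\to1$ in probability, and McLeish's theorem applies. □

THEOREM 3.2. *Assume BW, CLTW,* (2.3), (2.8), SM($I$) *and* SM($q$). *Then $T_n\Rightarrow N(0,1)$ and*

$$\sup_x|F_{Bn}(x)-F_n(x)|\to0\qquad\text{in probability}.\tag{3.10}$$

*If $p=1$ and $A>0$, then also*

$$\sup_x\Big|\mathbf P_B\big[\sigma^{-1}\hat A^{1/2}(\hat\beta_B-\hat\beta_n)\le x\big]-P\big[A^{1/2}(\hat\beta_n-\beta_0)\le x\big]\Big|\to0\qquad\text{in probability}.\tag{3.11}$$

These two conclusions are CB(3.27) and CB(3.13), respectively.

PROOF. By (3.3) and Lemma 3.1 with $V_i=1$, we have $T_n\Rightarrow N(0,1)$. By (3.3) and (2.8), $T_B=\sum W_iX_i+o_P(1)$.

Let $T_B'$ be computed from the same data and an independent copy $w'$ of the weights. Given $\alpha^2+\gamma^2=1$, put $V_i=\alpha W_i+\gamma W_i'$. Then $EV_i^2=1$, $EV_i^4=O(1)$ and, for $i\ne j$,

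$$EV_i^2V_j^2=(\alpha^4+\gamma^4)c_{22}+2\alpha^2\gamma^2+4\alpha^2\gamma^2c_{11}^2\to1.$$

Lemma 3.1 gives $\alpha T_B+\gamma T_B'\Rightarrow N(0,1)$. By the Cramér–Wold device, $(T_B,T_B')\Rightarrow N(0,I_2)$.

The two replicates are i.i.d. given the data. With $\Phi$ the standard normal distribution function, it follows that

$$EF_{Bn}(x)\to\Phi(x),\qquad E[F_{Bn}(x)^2]=P(T_B\le x,\ T_B'\le x)\to\Phi(x)^2.$$

Thus $F_{Bn}(x)\to\Phi(x)$ in $L^2$ for every $x$. Monotonicity and the continuity of $\Phi$ reduce uniform convergence, for both $F_n$ and $F_{Bn}$, to convergence on a finite grid. This proves (3.10).

For (3.11), take $c=1$ and divide both statistics by the constant $sA^{1/2}$, which does not change the supremum. Since $\hat A/A=J\to1$ in probability, they become $\sum W_iX_i+o_P(1)$ and $T_n$. The argument just given applies to these. □

REMARK 2. Exchangeability served only to give names to the moments. Both theorems hold for nonnegative weights with mean one and a common variance, provided (2.1) and (2.2) hold uniformly over indices and pairs of distinct indices. In particular, pairwise independence gives the conditions on $c_{11}$ and $c_{22}$.

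Also, the bound on $c_4$ was used only through $c_4\sum X_i^4=o_P(1)$. This weaker condition admits the $m$-out-of-$n$ bootstrap, for which $c_4$ is of order $n/m$, whenever $m\to\infty$ and $\sum X_i^4=O_P(n^{-1})$.

3.3. *Necessity of the added condition for $p=1$.* Our only addition to the hypotheses of Theorem 3.2 of CB is (2.7), that is, $\eta\sum B_i^2=o_P(1)$.

PROPOSITION 3.1. *Let $p=1$ and assume BW, CLTW and* CB(3.2)–(3.6). *Suppose that $\hat\beta_n$ and $\hat\beta_B$ solve* (1.1) *and* (1.2) *with probability tending to one, and satisfy* (3.1), (3.2) *and* (3.11). *Then $\sigma^2\sum B_i^2=o_P(1)$.*

PROOF. Take $c=1$, so that $q=1$. By Section 2.2, conditions (2.3), (2.5), (2.6) and (2.8) hold. Let $t_1$ and $t_w$ be the given roots in the coordinate $t$, and define $d$, $U$ and $J$ as before.

By (3.1) and Lemma 3.1, $t_1\Rightarrow N(0,1)$. Then (2.5) and (2.6) give $J=1+o_P(1)$, and (3.11) gives $d\Rightarrow N(0,1)$. In particular $t_w=O_P(\eta^{1/2})$, so (3.9) and (2.6) yield

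$$\bar wd+U=-d\Big[\sum w_iB_i+o_P(1)\Big].$$

The left side is $o_P(1)$ by (3.2), and the limit law of $d$ has no atom at $0$. Hence $\sum w_iB_i=o_P(1)$. With $x_i=\sigma B_i$, condition (2.5) now gives $\sum W_ix_i=o_P(1)$.

Given the data, choose $\lfloor n/2\rfloor$ disjoint pairs $(j,k)$ of indices such that

$$\tau^2:=\sum_{\text{pairs}}(x_j-x_k)^2\ge\sum(x_i-\bar x)^2.$$

This is possible because the average of the left side over all choices is $2\lfloor n/2\rfloor/(n-1)$ times the right side. Let $W^*$ be $W$ with the entries of every pair interchanged. It has the same conditional law as $W$, so

$$Y:=\sum_{\text{pairs}}(W_j-W_k)(x_j-x_k)=\sum W_ix_i-\sum W_i^*x_i=o_P(1).$$

By exchangeability, changing the sign of any one term of $Y$ preserves the joint conditional law of the terms. Thus $\mathbf E_BY^2=2(1-c_{11})\tau^2$ and $\mathbf E_BY^4\le48c_4\tau^4$. The Paley–Zygmund inequality $P(Z\ge EZ/2)\ge(EZ)^2/(4EZ^2)$, valid for $Z\ge0$, gives

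$$\mathbf P_B\big[Y^2\ge(1-c_{11})\tau^2\big]\ge\frac{(1-c_{11})^2}{48c_4}.$$

The right side stays away from zero, so $\tau=o_P(1)$. Finally,

$$\sum x_i^2\le\tau^2+\frac{\sigma^2}{n}\Big(\sum B_i\Big)^2=o_P(1).\qquad\square$$

REMARK 3. Suppose $\sigma$ stays away from zero, as for the classical and Bayesian bootstraps and for i.i.d. weights with a fixed law. Then, under its printed hypotheses, Theorem 3.2 of CB is true if and only if (2.7) holds, so our proof covers every case in which it is true. For $\sigma\to0$ or $p>1$ we do not claim that the added conditions are necessary in each individual model. Examples 2.1–2.3 show that none of them can be dropped from the general statement.
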